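\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}

\title[Electroconvection in a magnetic field]{A Short Proof of Global Regularity for Electroconvection in a Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abdo, Constantin, Ignatova and Lin proved that Darcy electroconvection in a transversal magnetic field of strength $B$ has global, exponentially decaying $H^3$ solutions when $B\|q_0\|_{L^\infty}$ and $\|q_0\|_{H^3}/(1+B^2)$ are small. We give a short proof, valid for all $B\ge0$. By interpolation, the hypotheses place the charge in a ball of $H^2$ on which the velocity is given by a Neumann series. Translation invariance supplies the third derivative of the velocity, and the whole nonlinearity is absorbed by the dissipation.
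\end{abstract}

\maketitle

\section{Introduction}

A charged fluid is set in motion by the electric field of its own charges, and the motion rearranges those charges. This feedback is called electroconvection. In thin viscous films it couples the charge to the Navier--Stokes equations, and global regularity is known both without a magnetic field \cite{CEIV} and with one \cite{AGL}. In a porous medium the velocity is determined at each instant by the charge, and a single evolution equation remains. Abdo, Constantin, Ignatova and Lin \cite{ACIL} derived this equation in the presence of a transversal magnetic field and proved a global regularity theorem for it. Our purpose is to give a simpler proof of their theorem.

The equation is a perturbation, of top order, of the critical surface quasigeostrophic (SQG) equation. Critical SQG was shown to be globally regular in \cite{CCW} for data small in $L^\infty$, and in \cite{KNV,CV} for large data. In electroconvection the velocity depends nonlinearly on the scalar, so these results do not apply. Without a magnetic field, small data in Besov spaces were treated in \cite{AI}, and arbitrary $C^1$ data very recently in \cite{ACILN}. The latter proof uses an explicit quadratic formula for the velocity, which is lost when the field is turned on. For a nonzero field, the only earlier proof of global regularity that we know is the one in \cite{ACIL}.

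We recall the model, referring to \cite{ACIL} for its derivation. On $\TT^2=(\RR/2\pi\mathbb Z)^2$ let $\Lambda=\sqrt{-\Delta}$, $R=\na\Lambda^{-1}$ and $v^\perp=(-v_2,v_1)$, and let $\PP$ be the Leray projector. The field strength is a constant $B\ge0$, and we write
\[
b=\sqrt{1+B^2}.
\]
The charge density $q$ and the fluid velocity $u=u[q]$ satisfy
\begin{align}
&b^2\,\pa_t q+(BR^\perp q+u)\cdot\na q+\Lambda q=0,\label{lab}\\
&b^2u+B\,\PP(qu^\perp)=BR^\perp q-\PP(qRq).\label{state}
\end{align}
Here $t$ is the laboratory time. In the magnetic friction time $t/b^2$, which we again call $t$, equation \eqref{lab} reads
\begin{equation}\label{eq}
\pa_tq+V[q]\cdot\na q+\Lambda q=0,\qquad V[q]=BR^\perp q+u[q].
\end{equation}
As in \cite{ACIL}, charge densities have zero mean. The mean is conserved, so this is necessary for decay. A \emph{strong solution} is a distributional solution that belongs to $L^\infty_tL^\infty_x\cap L^2_tH^1_x$ on bounded time intervals.

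The result is the following. It is stated in \cite{ACIL} with $4$ in place of $2$ in the decay rate.

\begin{thm}\label{main}
There is an absolute constant $c>0$ with the following property. Let $B\ge0$, and let $q_0\in H^3(\TT^2)$ have zero mean and satisfy
\begin{equation}\label{hyp}
B\|q_0\|_{L^\infty}\le c,\qquad \|q_0\|_{H^3}\le c\,(1+B^2).
\end{equation}
Then \eqref{lab}--\eqref{state} has exactly one global strong solution with datum $q_0$. It belongs to $C([0,\infty);H^3)$, and
\[
\|q(t)\|_{H^3}\le\|q_0\|_{H^3}\,e^{-\frac{t}{2(1+B^2)}}\qquad\text{for all }t\ge0.
\]
\end{thm}

The difficulty is to estimate $u$. As noted in \cite[Section 2]{ACIL}, one can solve \eqref{state} by a Neumann series in a Sobolev algebra if the norm of $q$ there is small compared to $b$. But \eqref{hyp} allows an $H^3$ norm of order $b^2$. The proof in \cite{ACIL} takes another route. It converts \eqref{state} into a scalar equation, removes the leading term, and bounds the remainder successively in $L^2$, $H^1$, $H^2$ and $H^3$, using a cancellation at each level and commutator estimates for the derivatives. This leads to a Riccati inequality for the $H^3$ energy.

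Our observation is that the Neumann series is enough, provided it is summed in $H^2$. The hypotheses give $\|q_0\|_{L^2}\lesssim c/b$ and $\|q_0\|_{H^3}\le cb^2$, and therefore
\[
\|q_0\|_{H^2}\lesssim\|q_0\|_{L^2}^{1/3}\|q_0\|_{H^3}^{2/3}\lesssim c\,b,
\]
which is exactly the size required. On this ball of $H^2$ the map $q\mapsto u[q]$ is Lipschitz. It commutes with translations, so the Lipschitz bound is also an $H^3$ bound. The same small quantity $\|q\|_{H^2}/b$ then lets the dissipation absorb $u\cdot\na q$. The scalar reformulation, the four levels of estimates and the Riccati inequality are not needed. The formula for $u[q]-u[\tilde q]$ behind the Lipschitz bound also yields the construction of the solution and its uniqueness, which are not written out in \cite{ACIL}.

Besides the Neumann series, we take from \cite{ACIL} the solvability of \eqref{state} in $L^2$ by skew-symmetry, and we reprove both. As in that paper, the absorption of the SQG term follows the idea of \cite{CCW}. Beyond textbook facts, we use only a Gagliardo--Nirenberg inequality and the positivity of $\Lambda$ in $L^p$.

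Section~\ref{ES} contains the velocity estimate, and Section~\ref{GR} completes the proof of Theorem~\ref{main}. Section~\ref{LIM}, which is not needed for that proof, gives brief proofs of the two SQG limits found in \cite{ACIL}. Appendix~\ref{APP} recalls a proof of the interpolation inequality.

\section{Equation of State in a Ball of \texorpdfstring{$H^2$}{H2}}\label{ES}

The letter $C$ denotes absolute constants; in particular they do not depend on $B$. For integer $m$ we use the norm $\|f\|_{H^m}^2=\sum_{|\alpha|\le m}\|\pa^\alpha f\|_{L^2}^2$, and we fix $A$ such that $\|fg\|_{H^2}\le A\|f\|_{H^2}\|g\|_{H^2}$. The operators $R$, $R^\perp$ and $\PP$ have norm at most one in $H^m$. On constant vector fields, $\PP$ may be taken to be the identity or, if one wants velocities of zero mean, to be zero. The proofs are the same in both cases.

Let $q\in L^\infty$, and denote the left side of \eqref{state} by $T_qu$. The operator $T_q$ is bounded on $\PP L^2$, and $(T_qv,v)_{L^2}=b^2\|v\|_{L^2}^2$ there because $v^\perp\cdot v=0$. By the Lax--Milgram lemma it is invertible. Thus $u[q]$ is well defined and divergence-free, and
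\begin{equation}\label{L2}
\|T_q^{-1}\|_{L^2\to L^2}\le b^{-2},\qquad
\|u[q]\|_{L^2}\le b^{-2}\big(B\|q\|_{L^2}+C\|q\|_{L^4}^2\big).
\end{equation}
Subtracting the equations \eqref{state} for two densities $q$ and $\tilde q$, and setting $\theta=q-\tilde q$, we find
\begin{equation}\label{diff}
T_{\tilde q}\big(u[q]-u[\tilde q]\big)=BR^\perp\theta-\PP\big(\theta\,(Rq+Bu[q]^\perp)+\tilde q\,R\theta\big).
\end{equation}

\begin{prop}\label{vel}
Let $X=\{q\in H^2:\ A\|q\|_{H^2}\le b/2\}$. For $q,\tilde q\in X$,
\begin{equation}\label{lip}
\|u[q]-u[\tilde q]\|_{H^2}\le\frac7b\,\|q-\tilde q\|_{H^2}.
\end{equation}
For $m=2,3$ and $q\in X\cap H^m$,
\begin{equation}\label{um}
\|u[q]\|_{H^m}\le\frac Cb\,\|q\|_{H^m}.
\end{equation}
\end{prop}

\begin{proof}
If $q\in X$, the map $v\mapsto B\,\PP(qv^\perp)$ has norm at most $b^2/2$ in $H^2$. The Neumann series gives $\|T_q^{-1}\|_{H^2\to H^2}\le2b^{-2}$, and so
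\[
\|u[q]\|_{H^2}\le\frac2{b^2}\Big(b+\frac b2\Big)\|q\|_{H^2}=\frac3b\,\|q\|_{H^2}.
\]
In particular $A\|Rq+Bu[q]^\perp\|_{H^2}\le4A\|q\|_{H^2}\le2b$. The right side of \eqref{diff} therefore has $H^2$ norm at most $(b+2b+b/2)\|\theta\|_{H^2}$, which proves \eqref{lip}.

Now take $\tilde q=q(\cdot+h)\in X$. By uniqueness, $u[\tilde q]=u[q](\cdot+h)$. Dividing \eqref{lip} by $|h|$ and letting $h\to0$ along the $j$th axis, we get $\|\pa_ju[q]\|_{H^2}\le7b^{-1}\|\pa_jq\|_{H^2}$. This gives \eqref{um} for $m=3$.
\end{proof}

\section{Global Regularity}\label{GR}

We use two known facts. The first is the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|f\|_{W^{k,7/k}}\le C\|f\|_{L^\infty}^{1-2k/7}\|f\|_{H^{7/2}}^{2k/7},\qquad k=1,2,3;
\end{equation}
see \cite{BM} or Appendix~\ref{APP}. The second is the maximum principle: strong solutions of \eqref{eq} satisfy
\begin{equation}\label{max}
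\|q(t)\|_{L^p}\le\|q_0\|_{L^p},\qquad p=2,4,6,\dots\ \text{ and }\ p=\infty.
\end{equation}
Indeed, $V[q]\in L^\infty_tL^2_x$ by \eqref{L2}, so $\pa_tq\in L^2_tH^{-1}_x$, and for even $p$ we may test \eqref{eq} with $q^{p-1}\in L^2_tH^1_x$. The transport term vanishes, and $\int q^{p-1}\Lambda q\,dx\ge0$ by \cite{CC}. The case $p=\infty$ follows in the limit.

The size of the nonlinearity relative to the dissipation is measured by the norm
\[
\Phi(q)=B\|q\|_{L^\infty}+b^{-1}\|q\|_{H^2}.
\]

\begin{prop}\label{energy}
There is an absolute constant $C_0$ such that every smooth $q\in X$ of zero mean satisfies
\begin{equation}\label{tri}
\big|(V[q]\cdot\na q,\,q)_{H^3}\big|\le C_0\,\Phi(q)\,\|\Lambda^{1/2}q\|_{H^3}^2 .
\end{equation}
\end{prop}

\begin{proof}
Put $D=\|\Lambda^{1/2}q\|_{H^3}$, which is comparable to $\|q\|_{H^{7/2}}$. By the Leibniz rule it suffices to bound
\[
I(v)=\int_{\TT^2}(\pa^\beta v\cdot\na\pa^{\alpha-\beta}q)\,\pa^\alpha q\,dx,\qquad\beta\le\alpha,\quad|\alpha|\le3,
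\]
for $v=BR^\perp q$ and for $v=u=u[q]$. Both fields are divergence-free, so $I(v)=0$ when $\beta=0$. Let $k=|\beta|\in\{1,2,3\}$.

For the first field we use H\"older's inequality with $\frac k7+\frac{4-k}7+\frac37=1$, the boundedness of $R$ in $L^{7/k}$, and \eqref{GN}:
\[
|I(BR^\perp q)|\le CB\,\|q\|_{W^{k,7/k}}\|q\|_{W^{4-k,7/(4-k)}}\|q\|_{W^{3,7/3}}\le CB\|q\|_{L^\infty}D^2.
\]
For the second we use the exponents $2,4,4$ and the embedding $H^{1/2}\subset L^4$:
\[
|I(u)|\le C\|u\|_{H^k}\|q\|_{H^{9/2-k}}D\le
\begin{cases}
C\|u\|_{H^2}D^2,&k=1,2,\\
C\|u\|_{H^3}\|q\|_{H^2}D,&k=3.
\end{cases}
\]
By \eqref{um}, both expressions are at most $Cb^{-1}\|q\|_{H^2}D^2$.
\end{proof}

Thus the $H^3$ norm decreases while $\Phi$ is small. By interpolation,
\begin{equation}\label{Psi}
\Phi(q)\le C_1\Psi(q),\qquad\text{where}\quad
\Psi(q)=B\|q\|_{L^\infty}+\big(b\|q\|_{L^2}\big)^{1/3}\big(b^{-2}\|q\|_{H^3}\big)^{2/3}
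\end{equation}
and $C_1$ is absolute. By \eqref{max}, $\Psi$ cannot grow while the $H^3$ norm decreases, so smallness persists. This is the whole a priori argument. We now carry it out while constructing the solution.

\begin{thm}\label{glob}
There is an absolute constant $c_0>0$ such that, for every $B\ge0$ and every $q_0\in H^3$ of zero mean with $\Psi(q_0)\le c_0$, equation \eqref{eq} has exactly one global strong solution with datum $q_0$. It belongs to $C([0,\infty);H^3)$, and
\begin{equation}\label{decay}
\|q(t)\|_{H^3}\le\|q_0\|_{H^3}\,e^{-t/2}\qquad\text{for all }t\ge0.
\end{equation}
\end{thm}

\begin{rem}[Laboratory time]
Theorem~\ref{main} follows with $c=c_0/4$. Indeed, assume \eqref{hyp}. If $B\ge1$, then $b\|q_0\|_{L^2}\le\sqrt2B\cdot2\pi\|q_0\|_{L^\infty}\le9c$. If $B\le1$, then $b\|q_0\|_{L^2}\le cb^3\le9c$. Hence $\Psi(q_0)\le c+9^{1/3}c\le c_0$, and it remains to replace $t$ by $t/b^2$. Multiplying $q$ by $B$ gives the version for the field $Q=Bq$ in \cite[Section 5]{ACIL}.
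\end{rem}

\begin{proof}[Proof of Theorem~\ref{glob}]
Let $\delta=\frac16\min\{A^{-1},C_0^{-1}\}$ and $c_0=\delta/C_1$. Then $\Phi(q_0)\le\delta$, and $\Phi(q)<3\delta$ implies both $q\in X$ and $C_0\Phi(q)\le\frac12$. Fix $E>\|q_0\|_{H^3}$.

\smallskip
\noindent{\bf Step 1. Existence and decay for a fixed time.}
Let $\Pi_N$ be the projection onto the Fourier modes $0<|k|\le N$. On its range consider the ordinary differential equation
\[
\pa_tq_N+\Pi_N(V[q_N]\cdot\na q_N)+\Lambda q_N=0,\qquad q_N(0)=\Pi_Nq_0 .
\]
By \eqref{lip}, its vector field is locally Lipschitz on $\{\Phi<3\delta\}$. Since $\Pi_Nq_0\to q_0$ in $H^2\subset L^\infty$, we have $\Phi(q_N(0))\le2\delta$ for large $N$. As long as $\Phi(q_N)<3\delta$, Proposition~\ref{energy} gives
\[
\frac{d}{dt}\|q_N\|_{H^3}^2+\|\Lambda^{1/2}q_N\|_{H^3}^2\le0.
\]
Since $\|\Lambda^{1/2}q_N\|_{H^3}\ge\|q_N\|_{H^3}$, it follows that
\begin{equation}\label{bounds}
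\|q_N(t)\|_{H^3}\le\|q_0\|_{H^3}\,e^{-t/2},\qquad\int_0^t\|\Lambda^{1/2}q_N\|_{H^3}^2\,ds\le E^2.
\end{equation}
The equation and \eqref{um} now give $\|\pa_tq_N\|_{H^2}\le C(bE^2+E)$. Hence $\Phi(q_N(t))\le2\delta+Kt$, where $K>0$ depends only on $B$ and $E$. So $q_N$ exists and satisfies these bounds on $[0,\tau]$, with $\tau=\delta/(2K)$.

By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,\tau];H^2)$ to some $q$ with values in $X$. By \eqref{lip}, $V[q_N]\to V[q]$ in the same space. Therefore $q$ is a strong solution of \eqref{eq}, and it satisfies \eqref{bounds} by lower semicontinuity. In particular $q\in L^2(0,\tau;H^{7/2})$. Also $\pa_tq\in L^2(0,\tau;H^{5/2})$, by \eqref{um} and because $H^{5/2}$ is an algebra. These two facts imply $q\in C([0,\tau];H^3)$ by the Lions--Magenes lemma \cite[Chapter 1]{LM}.

\smallskip
\noindent{\bf Step 2. Iteration.}
By \eqref{max} and \eqref{bounds}, $\Psi(q(\tau))\le\Psi(q_0)\le c_0$ and $\|q(\tau)\|_{H^3}<E$. So Step 1 applies to the datum $q(\tau)$, with the same $\tau$. Repeating it gives a global solution that satisfies \eqref{decay}.

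\smallskip
\noindent{\bf Step 3. Uniqueness.}
Let $\tilde q$ be any strong solution on $[0,T]$ with datum $q_0$. Then $\theta=q-\tilde q$ solves
\[
\pa_t\theta+V[\tilde q]\cdot\na\theta+\Lambda\theta=-(V[q]-V[\tilde q])\cdot\na q .
\]
The function $\tilde q$ is bounded, and so are $\na q$, $Rq$ and $u[q]$, which lie in $L^\infty_tH^2_x$. Hence \eqref{L2} and \eqref{diff} give $\|V[q]-V[\tilde q]\|_{L^2}\le K'\|\theta\|_{L^2}$ on $[0,T]$, for some finite $K'$. Testing with $\theta\in L^2_tH^1_x$, we obtain
\[
\frac12\frac d{dt}\|\theta\|_{L^2}^2\le K'\|\na q\|_{L^\infty}\|\theta\|_{L^2}^2,
\]
and $\theta=0$ by Gr\"onwall's inequality.
\end{proof}

\begin{rem}
Proposition~\ref{energy} treats each $\alpha$ separately. The theorems therefore hold, with the same proof, for any squared norm $\sum_{|\alpha|\le3}a_\alpha\|\pa^\alpha q\|_{L^2}^2$ with fixed weights $a_\alpha\ge0$ that are positive for $|\alpha|=3$. This includes $\|\Lambda^3q\|_{L^2}^2$, $\|(1-\Delta)^{3/2}q\|_{L^2}^2$, and the sum over $|\alpha|=3$ used in \cite{ACIL}.
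\end{rem}

\begin{rem}
For fixed $B$, Theorem~\ref{glob} admits data of arbitrarily large $H^3$ norm, which \eqref{hyp} does not. An example is $q_0=n^{-5/2}\cos(nx_1)$ with $n$ large.
\end{rem}

\section{Convergence to Inviscid and Critical SQG}\label{LIM}

The two limit theorems of \cite{ACIL} need nothing about the velocity beyond \eqref{L2}. We include them for completeness and claim no new idea. For the first we use the symmetrization of Resnick \cite{R}, in Fourier variables, in place of a commutator estimate. The second is the energy argument of \cite{ACIL}.

\begin{thm}
Let $B_n\to\infty$, and let $q^{B_n}$ be weak solutions of \eqref{lab}--\eqref{state} with $B=B_n$ and a common datum $q_0$, uniformly bounded in $L^\infty$ as in \cite{ACIL}. Put $q_n(t)=q^{B_n}\big((1+B_n^2)t/B_n\big)$. For each $T>0$, a subsequence of $q_n$ converges weakly in $L^2(0,T;L^2)$ to a weak solution of $\pa_tq+R^\perp q\cdot\na q=0$ with datum $q_0$.
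\end{thm}

\begin{proof}
We have
\[
\pa_tq_n+\na\cdot(q_nR^\perp q_n)=-B_n^{-1}\big(\na\cdot(q_nu[q_n])+\Lambda q_n\big).
\]
By \eqref{L2}, the right side tends to zero in $L^\infty_tH^{-1}_x$, and $\pa_tq_n$ is bounded in that space. By the Arzel\`a--Ascoli theorem a subsequence converges in $C([0,T];H^{-1})$, and hence weakly in $L^2$ at every time. For $f\in L^2$ of zero mean, the $k$th Fourier coefficient of $\na\cdot(fR^\perp f)$ is
\[
-\sum_{j+l=k}\frac{k\cdot j^\perp}{|j|}\,\hat f_j\hat f_l
=\frac12\sum_{j+l=k}(k\cdot j^\perp)\Big(\frac1{|l|}-\frac1{|j|}\Big)\hat f_j\hat f_l\qquad(j,l\ne0).
\]
The weight on the right is at most $|k|^2/|l|$ in absolute value, so the terms with $|l|>L$ contribute at most $C|k|^2L^{-1}\|f\|_{L^2}^2$. The coefficient is therefore weakly sequentially continuous on $L^2$. Dominated convergence lets us pass to the limit in the time-integrated equation for each Fourier mode.
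\end{proof}

For $Q_0\in H^3$ of zero mean, let $\overline Q$ be the solution of $\pa_t\overline Q+R^\perp\overline Q\cdot\na\overline Q+\Lambda\overline Q=0$ with datum $Q_0$. By \cite{KNV} it is global, and $\|\na\overline Q(t)\|_{L^\infty}\le G$ for all $t$, with $G$ depending only on $\|Q_0\|_{W^{1,\infty}}$.

\begin{thm}
Let $B>0$, and let $q$ be a strong solution of \eqref{eq} on $[0,T]$ with datum $Q_0/B$. Then
\[
\sup_{0\le t\le T}\|Bq(t)-\overline Q(t)\|_{L^2}\le\frac{Ce^{GT}}{1+B^2}\big(\|Q_0\|_{L^2}+\|Q_0\|_{L^4}^2\big).
\]
\end{thm}

\begin{proof}
The left side is at most $2\|Q_0\|_{L^2}$, so we may assume $B\ge1$. By \eqref{L2} and \eqref{max}, $\|u[q]\|_{L^2}$ is then at most $\eta=Cb^{-2}(\|Q_0\|_{L^2}+\|Q_0\|_{L^4}^2)$. The difference $\theta=Bq-\overline Q$ solves
\[
\pa_t\theta+V[q]\cdot\na\theta+\Lambda\theta=-(R^\perp\theta+u[q])\cdot\na\overline Q,\qquad\theta(0)=0.
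\]
Testing with $\theta$ gives $\frac12\frac d{dt}\|\theta\|_{L^2}^2\le G(\|\theta\|_{L^2}+\eta)\|\theta\|_{L^2}$, and so $\|\theta(t)\|_{L^2}\le(e^{Gt}-1)\eta$.
\end{proof}

\appendix

\section{Proof of the Interpolation Inequality}\label{APP}

Inequality \eqref{GN} is a special case of \cite{BM}. For convenience we recall a direct proof, by the pointwise optimization used in \cite{H,CVi}. Let $f$ be smooth and periodic, let $M=\|f\|_{L^\infty}$, and let $g=\pa^\alpha f$ with $|\alpha|=3$. Set
\[
S(x)^2=\int_{\RR^2}\frac{|g(x)-g(x-h)|^2}{|h|^3}\,dh ,
\]
so that $\|S\|_{L^2}\le C\|f\|_{H^{7/2}}$ by Parseval's identity. If $\rho_r$ is a standard mollifier on $\RR^2$ at scale $r>0$, the Cauchy--Schwarz inequality gives
\[
|g|\le|g-\rho_r*g|+|\pa^\alpha\rho_r*f|\le C\big(r^{1/2}S+r^{-3}M\big).
\]
Minimizing in $r$ at each point yields $|g|^{7/3}\le CM^{1/3}S^2$. Integration gives \eqref{GN} for $k=3$, the lower order terms being controlled by Poincar\'e's inequality and by $M\le C\|f\|_{H^{7/2}}$. The cases $k=1,2$ follow from the classical inequality $\|f\|_{W^{k,7/k}}\le CM^{1-k/3}\|f\|_{W^{3,7/3}}^{k/3}$ of \cite{N}.

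The choice of the exponents $7/k$ matters. The $L^3$ interpolation inequalities used for the SQG term in \cite[Section 5]{ACIL} fail for derivatives of order one and two, as one sees from $f=\cos(nx_1)$. The bound on the SQG term asserted there is correct, by the proof of Proposition~\ref{energy}.

\end{document}
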